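\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}

\newcommand{\cF}{\mathcal F}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[The complete graph minimizes the forest-tree ratio]{A short proof that the complete graph minimizes the forest-tree ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F(G)$ and $T(G)$ count the spanning forests and the spanning trees of a simple connected graph $G$ with $n$ vertices and $m$ edges. Bencs and Csikv\'ari proved that $K_n$ is the unique minimizer of $F(G)/T(G)$. We give a short proof of their theorem in the stronger form
$$\frac{F(G)}{T(G)}\geqslant \frac{F(K_n)}{T(K_n)}+\frac{\binom n2-m}{n^2}.$$
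The proof adds up linear inequalities that are all tight for $K_n$. It treats every graph in the same way, and needs neither an estimate of $F(K_n)$ nor a computer.
\end{abstract}

\maketitle

\section{Introduction}

A spanning forest of a graph $G=(V,E)$ is an acyclic subset of $E$, regarded as a graph on all of $V$. Write $F(G)$ for the number of spanning forests and $T(G)$ for the number of spanning trees. For connected $G$ put
$$Q(G):=\frac{F(G)}{T(G)}.$$
By Cayley's formula and a theorem of R\'enyi \cite{Renyi}, $Q(K_n)$ tends to $\sqrt e$. Ravichandran, and independently Chapuy and Perarnau, conjectured that no simple connected graph on $n$ vertices has a smaller ratio than $K_n$ (see \cite{BC}). Bencs and Csikv\'ari confirmed this.

\begin{Th}[Bencs and Csikv\'ari {\cite[Theorem 1.2]{BC}}]\label{thm:BC}
Every simple connected graph $G$ on $n$ vertices satisfies $Q(G)\geqslant Q(K_n)$, and the inequality is strict unless $G=K_n$.
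\end{Th}

Their proof, the only one we know of, has two parts. When more than about $0.49n$ edges are missing from $G$, it combines an inequality for the independent sets of a matroid with resistance estimates, in a case analysis based on the edge-connectivity. For denser graphs it uses inclusion-exclusion, a formula involving Hermite polynomials, and Schur-convexity. Both parts leave finite ranges that are checked by computer.

We give a single argument for all graphs, which uses no result of \cite{BC}. It proves the following statement, of which Theorem~\ref{thm:BC} is an immediate consequence.

\begin{Th}\label{thm:main}
If $G$ is a simple connected graph with $n$ vertices and $m$ edges, then
$$Q(G)\geqslant Q(K_n)+\frac{\binom n2-m}{n^2}.$$
\end{Th}

The main tool is an inequality for forests with two components, in which each forest is weighted by a quadratic form in the sizes of its components.

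\begin{Th}\label{thm:two}
Let $G$ be a simple graph with $n\geqslant 1$ vertices and $m$ edges. Then
\begin{equation}\label{eq:two}
\sum_{S}\left(a^2-ab+b^2\right)\geqslant \left(2\binom n2-m\right)T(G)\geqslant \binom n2T(G),
\end{equation}
where $S$ runs over the two-component spanning forests of $G$, and $a,b$ are the numbers of vertices in the components of $S$. For $G=K_n$ both inequalities are equalities.
\end{Th}

We apply \eqref{eq:two} to every induced subgraph of $G$. Since the weights are quadratic, the resulting inequalities involve only two sequences: the number of forests with $k$ components, and the total number of vertex pairs that these forests separate. A non-negative combination of these inequalities and a standard double count eliminates the second sequence and leaves Theorem~\ref{thm:main}.

Several ingredients come from earlier work. Theorem~\ref{thm:two} rests on a formula of Richman, Shokrieh and Wu \cite{RSW}, which goes back to a count of Liu and Chow \cite{LC} and Myrvold \cite{Myrvold}; see also Kassel and Wilson \cite{KW}. We include its short proof. Bencs and Csikv\'ari used this formula to show that $K_n$ minimizes the unweighted ratio of two-component forests to trees \cite[Lemma 3.9]{BC}. We bound its first term essentially as in \cite{RSW,BC}, but we bound its second term by the Kirchhoff index. That bound is implicit in Cinkir's expression for the tau constant of a metrized graph \cite{Cinkir}. Passing from two components to many, by freezing all the other components, is a device used by Addario-Berry, McDiarmid and Reed \cite{AMR} for asymptotic bounds in the opposite direction. What we add is the weighting in \eqref{eq:two}, which makes this passage lossless for $K_n$, and the final elimination.

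\bigskip
\noindent\textbf{Notation.} We put $N=\binom n2$. A \emph{$k$-forest} is a spanning forest with exactly $k$ components, isolated vertices included. The set of $k$-forests of $G$ is $\cF_k(G)$. For a spanning forest $S$, let $\sigma(S)$ be the number of unordered pairs of vertices that lie in different components of $S$. When $G$ is fixed we write
$$F_k=|\cF_k(G)|,\qquad D_k=\sum_{S\in\cF_k(G)}\sigma(S),\qquad T=T(G).$$
Thus $F_1=T$, $D_1=0$ and $F(G)=F_1+\dots+F_n$.

\bigskip
\noindent\textbf{Organization of the paper.} Section~\ref{sec:two} proves Theorem~\ref{thm:two}, and Section~\ref{sec:main} deduces Theorem~\ref{thm:main}. Section~\ref{sec:remarks} contains an example and a partial result on a further conjecture from \cite{BC}.

\section{Effective resistances and Theorem~\ref{thm:two}}\label{sec:two}

Let $G$ be a simple connected graph on $n\geqslant2$ vertices with Laplacian matrix $L$, and fix a vertex $q$. Delete the row and column of $q$ from $L$, invert the resulting matrix, and restore the row and column of $q$ filled with zeros. This gives a symmetric matrix $g=(g_{uv})_{u,v\in V}$ with
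\begin{equation}\label{eq:green}
\sum_{u:\,uv\in E}(g_{vv}-g_{uv})=\begin{cases}1&\text{if }v\neq q,\\ 0&\text{if }v=q.\end{cases}
\end{equation}
The effective resistance between $u$ and $v$ is $R_{uv}=g_{uu}+g_{vv}-2g_{uv}$. Summing \eqref{eq:green} over $v$ gives Foster's identity
\begin{equation}\label{eq:foster}
\sum_{uv\in E}R_{uv}=n-1.
\end{equation}

The only outside facts we need are two classical consequences of the matrix-tree theorem (see \cite[Sections 3.1 and 4.1]{RSW}). For distinct vertices $u$ and $v$:
\begin{itemize}
\item[(i)] $TR_{uv}$ is the number of $2$-forests in which $u$ and $v$ lie in different components;
\item[(ii)] $T(g_{uu}g_{vv}-g_{uv}^2)$ is the number of $3$-forests in which $u$, $v$ and $q$ lie in three different components. This number is $0$ if $q\in\{u,v\}$.
\end{itemize}
The first is Kirchhoff's formula. The second is Jacobi's complementary minor identity, combined with the fact that deleting the rows and columns of $u,v,q$ from $L$ leaves a determinant that counts these $3$-forests.

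\begin{Lemma}[Richman, Shokrieh and Wu \cite{RSW}]\label{lem:RSW}
We have
$$\frac{F_2}{T}=\frac14\sum_{uv\in E}R_{uv}^2+\frac34\sum_{uv\in E}(g_{uu}-g_{vv})^2.$$
\end{Lemma}

\begin{proof}
In every $2$-forest, the component avoiding $q$ has one more vertex than it has edges. By (i), this component contains a given vertex $v$ in $TR_{qv}=Tg_{vv}$ of the $2$-forests. It contains a given edge $uv$ in $T(g_{uu}g_{vv}-g_{uv}^2)$ of them, as we see by deleting $uv$ and using (ii). Hence
$$\frac{F_2}{T}=\sum_{v\in V}g_{vv}-\sum_{uv\in E}(g_{uu}g_{vv}-g_{uv}^2).$$
Multiplying \eqref{eq:green} by $g_{vv}$ and summing over $v$, we get
$$\sum_{v\in V}g_{vv}=\sum_{uv\in E}\left(g_{uu}^2+g_{vv}^2-g_{uv}(g_{uu}+g_{vv})\right).$$
So the edge $uv$ contributes to $F_2/T$ the amount
$$g_{uu}^2-g_{uu}g_{vv}+g_{vv}^2-g_{uv}(g_{uu}+g_{vv})+g_{uv}^2=\frac14R_{uv}^2+\frac34(g_{uu}-g_{vv})^2.\qedhere$$
\end{proof}

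\begin{proof}[Proof of Theorem~\ref{thm:two}]
The second inequality in \eqref{eq:two} just says that $m\leqslant N$. If $n=1$, then all three expressions vanish. If $G$ is disconnected, then $T=0$ and the left-hand side is non-negative. So we may use the setting above. Since $a^2-ab+b^2=n^2-3ab$, we have to show that
\begin{equation}\label{eq:two-short}
n^2F_2-3D_2\geqslant(2N-m)T.
\end{equation}
We complete a square in each of the two sums of Lemma~\ref{lem:RSW}.

First, by \eqref{eq:foster},
\begin{equation}\label{eq:square1}
0\leqslant\sum_{uv\in E}\left(R_{uv}-\frac2n\right)^2=\sum_{uv\in E}R_{uv}^2-\frac{4(2N-m)}{n^2}.
\end{equation}

Second, let $x=(g_{vv})_{v\in V}$ and $h=g\one$, where $\one$ is the all-ones vector. Then $x_q=h_q=0$ and $(Lh)_v=1$ for $v\neq q$, so $x^{\top}Lh=\tr g$ and $h^{\top}Lh=\one^{\top}g\one$. By (i), the Kirchhoff index of $G$ is
$$\frac{D_2}{T}=\sum_{\{u,v\}\subseteq V}R_{uv}=n\tr g-\one^{\top}g\one.$$
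As $z^{\top}Lz=\sum_{uv\in E}(z_u-z_v)^2$ for every vector $z$, it follows that
\begin{equation}\label{eq:square2}
0\leqslant\left(x-\frac2nh\right)^{\!\top}L\left(x-\frac2nh\right)=\sum_{uv\in E}(g_{uu}-g_{vv})^2-\frac{4D_2}{n^2T}.
\end{equation}
Substituting \eqref{eq:square1} and \eqref{eq:square2} into Lemma~\ref{lem:RSW} gives \eqref{eq:two-short}.

For $G=K_n$ and distinct $u,v\neq q$ we have $g_{vv}=2/n$ and $g_{uv}=1/n$. Hence every edge has effective resistance $2/n$, and $x=\frac2nh$. So both squares vanish, and equality holds.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

The theorem is trivial for $n=1$, so let $G$ be a simple connected graph on $n\geqslant2$ vertices. For $1\leqslant k\leqslant n-1$ define
\begin{align*}
A_k&=D_{k+1}-(n-k)F_k,\\
B_k&=kn^2F_{k+1}-(2k+1)D_{k+1}-NF_k+D_k.
\end{align*}

\begin{Lemma}\label{lem:AB}
All $A_k$ and $B_k$ are non-negative, and $B_1\geqslant(N-m)T$. If $G=K_n$, then all $A_k$ and $B_k$ are zero.
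\end{Lemma}

\begin{proof}
There are $(n-k)F_k$ ways to choose a $k$-forest and one of its edges. Deleting the edge gives a bijection with the choices of a $(k+1)$-forest $S$ and an edge of $G$ joining two components of $S$. As $G$ is simple, there are at most $\sigma(S)$ such edges, and in $K_n$ there are exactly $\sigma(S)$. This proves the claims about $A_k$.

For a nonempty set $U\subseteq V$, let $w(U)$ be the number of $(k-1)$-forests of $G-U$. Here the graph without vertices has a single spanning forest, with no components. Apply Theorem~\ref{thm:two} to the induced subgraph $G[U]$, multiply by $w(U)$, and sum over $U$:
\begin{equation}\label{eq:summed}
\sum_Uw(U)\sum_{S\in\cF_2(G[U])}(a^2-ab+b^2)\ \geqslant\ \sum_Uw(U)\binom{|U|}2T(G[U]).
\end{equation}
The left-hand side runs over the $(k+1)$-forests of $G$ with an unordered pair of marked components, which together span $U$. A forest $S$ with component sizes $a_1,\dots,a_{k+1}$ has $\sum_{i<j}a_ia_j=\sigma(S)$ and $\sum_ia_i^2=n^2-2\sigma(S)$, so it contributes
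$$\sum_{i<j}(a_i^2-a_ia_j+a_j^2)=k\sum_ia_i^2-\sigma(S)=kn^2-(2k+1)\sigma(S).$$
The right-hand side runs over the $k$-forests of $G$ with one marked component, which spans $U$. A forest $S$ with component sizes $a_1,\dots,a_k$ contributes $\sum_i\binom{a_i}2=N-\sigma(S)$. Thus \eqref{eq:summed} reads
$$kn^2F_{k+1}-(2k+1)D_{k+1}\geqslant NF_k-D_k,$$
that is, $B_k\geqslant0$. If $G$ is complete, then so is every $G[U]$, and \eqref{eq:summed} is an equality. Finally, the bound $B_1\geqslant(N-m)T$ is \eqref{eq:two-short}.
\end{proof}

We now choose multipliers, depending only on $n$, that eliminate the $D_k$. Put $y_n=z_n=0$, and for $k=n,n-1,\dots,2$ define $y_{k-1}$ and $z_{k-1}$ by
\begin{equation}\label{eq:yz}
(k-1)y_{k-1}=1+\frac{Ny_k+(n-k)z_k}{n^2},\qquad z_{k-1}=(2k-1)y_{k-1}-y_k.
\end{equation}

\begin{Lemma}\label{lem:yz}
For $1\leqslant k\leqslant n-1$ we have $1\leqslant ky_k\leqslant2$ and $0\leqslant z_k\leqslant(2k+1)y_k$.
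\end{Lemma}

\begin{proof}
We use downward induction. Let $2\leqslant k\leqslant n$. Then $0\leqslant y_k\leqslant1$ and $0\leqslant z_k\leqslant(2k+1)y_k$, by definition if $k=n$ and by the induction hypothesis otherwise. Therefore
$$0\leqslant Ny_k+(n-k)z_k\leqslant N+(n-k)(2k+1)=n^2-\frac{(n-2k)(n-2k-1)}2\leqslant n^2,$$
since a product of two consecutive integers is non-negative. By \eqref{eq:yz} we get $1\leqslant(k-1)y_{k-1}\leqslant2$. In particular $(2k-1)y_{k-1}\geqslant2>y_k\geqslant0$, so $0\leqslant z_{k-1}\leqslant(2k-1)y_{k-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Expand $\sum_{k=1}^{n-1}(y_kB_k+z_kA_k)$ in terms of the $D_k$ and $F_k$. By \eqref{eq:yz}, for $2\leqslant k\leqslant n$ the coefficients of $D_k$ and $F_k$ are, respectively,
$$z_{k-1}-(2k-1)y_{k-1}+y_k=0\qquad\text{and}\qquad(k-1)n^2y_{k-1}-Ny_k-(n-k)z_k=n^2.$$
Since $D_1=0$ and $F_1=T(G)$, we obtain
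\begin{equation}\label{eq:identity}
\sum_{k=1}^{n-1}(y_kB_k+z_kA_k)=n^2\bigl(F(G)-c_nT(G)\bigr),
\end{equation}
where $c_n=1+(Ny_1+(n-1)z_1)/n^2$ does not depend on $G$.

For $G=K_n$ the left-hand side vanishes by Lemma~\ref{lem:AB}, so $c_n=Q(K_n)$. For an arbitrary $G$, Lemmas~\ref{lem:AB} and~\ref{lem:yz} show that every term on the left is non-negative, and that $y_1B_1\geqslant(N-m)T(G)$. Dividing \eqref{eq:identity} by $n^2T(G)$ gives $Q(G)-Q(K_n)\geqslant(N-m)/n^2$.
\end{proof}

\section{Miscellaneous remarks}\label{sec:remarks}

\subsection{An example}
For $n=4$ the recursion \eqref{eq:yz} gives
$$(y_1,y_2,y_3)=\left(\tfrac{51}{32},\tfrac{61}{96},\tfrac13\right),\qquad(z_1,z_2,z_3)=\left(\tfrac{199}{48},\tfrac{91}{32},\tfrac73\right),\qquad c_4=\tfrac{38}{16},$$
and $K_4$ indeed has $38$ spanning forests and $16$ spanning trees. If $G$ is $K_4$ minus an edge, then $F(G)=24$, $T(G)=8$, $(A_1,A_2,A_3)=(8,5,1)$ and $(B_1,B_2,B_3)=(16,7,1)$. Both sides of \eqref{eq:identity} equal $80$.

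\subsection{Forests with a given number of components}
Bencs and Csikv\'ari \cite[Section 5.6]{BC} conjecture that $K_n$ is also the unique minimizer of $F_s/T$ for each $2\leqslant s\leqslant n$, and they prove the inequality for $s=2$. Lemma~\ref{lem:AB} gives about half of this range. We do not settle the larger values of $s$.

\begin{Prop}
If $G\neq K_n$ is a simple connected graph on $n$ vertices and $2\leqslant s\leqslant(n+3)/2$, then
$$\frac{F_s(G)}{T(G)}>\frac{F_s(K_n)}{T(K_n)}.$$
\end{Prop}

\begin{proof}
Let $f_k$ and $d_k$ be the values of $F_k/T$ and $D_k/T$ for $G$ minus their values for $K_n$, and let $p_k=Nf_k-d_k$. Then $f_1=p_1=0$, and Lemma~\ref{lem:AB} gives
$$d_{k+1}\geqslant(n-k)f_k,\qquad kn^2f_{k+1}-(2k+1)d_{k+1}\geqslant p_k\qquad(1\leqslant k\leqslant n-1),$$
where the second inequality is strict for $k=1$. Suppose that $p_k\geqslant0$, and that $k=1$ or $f_k>0$. The two inequalities then give $f_{k+1}>0$. If in addition $2k+1\leqslant n$, then $kn^2\leqslant(2k+1)N$, and so
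$$(2k+1)p_{k+1}\geqslant kn^2f_{k+1}-(2k+1)d_{k+1}\geqslant p_k\geqslant0.$$
By induction, $p_k\geqslant0$ and $f_{k+1}>0$ for all $1\leqslant k\leqslant(n+1)/2$.
\end{proof}

\end{document}
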